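\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rabi frequencies beyond the Bessel law and the radius of convergence of the strong-coupling series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bessel law for the multiphoton Rabi frequency of a two-level atom in a quantized mode is the first term of a series in the atomic splitting $\Delta$. We sum this series at large photon number $n$, with a bound on the error and no rotating-wave approximation, and determine its radius of convergence. For a fixed coupling $g$, mode frequency $\omega$ and static bias, the radius is asymptotic to $4\sqrt{g\omega}\,n^{1/4}(\ln\ln n/\ln n)^{1/2}$. A sharper formula, which contains the Lambert function, holds uniformly down to the limit of a classical field. The Bessel law fails before the series diverges, and a logarithmic shift of its argument restores it.
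\end{abstract}

\maketitle

When a Josephson charge qubit is driven by an intense microwave field, its $k$-photon Rabi frequency follows the Bessel function $J_k$ of the field amplitude \cite{naka}. Frasca \cite{fra} obtained such a law for a quantized mode from the dual Dyson series, in which the atomic splitting $\Delta$ is the perturbation. That calculation stops at first order and uses a rotating-wave approximation, so it does not tell us how large $\Delta$ may be.

The low orders of the expansion have since been studied in detail \cite{irish,hg,ash,sk}, usually for $\Delta$ small compared with the mode frequency $\omega$. Boutet de Monvel and Zielinski \cite{bz} proved that, for fixed $\Delta$ and no bias, the first order gives the $n$th level up to $O(n^{-1/2+o(1)})$. A resonant bias is treated in Ref.~\cite{cz}. The spectrum is also known as the set of zeros of transcendental functions \cite{braak,batch}. Much less is known about convergence. General perturbation theory \cite{kato} guarantees a radius no larger than $\omega$. The explicit estimates of Ref.~\cite{cz2} concern the opposite expansion, in the coupling. For a classical field, convergence has been proved for small $\Delta$ \cite{bw} and the third order has been computed \cite{fra2}.

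Here we determine the radius of convergence at large photon number, with matching upper and lower bounds. To our knowledge neither bound was known. The radius grows almost like $n^{1/4}$, so the series converges for $\Delta$ far above $\omega$. We also find its sum and the range in which its first term suffices. The proof uses three existing ideas: the description of the spectrum by monodromy \cite{cunha}, the Landau--Zener transfer matrix of a classically driven atom \cite{zener,lzs}, and the hidden symmetry at resonant bias \cite{hidden,kd}. We need all three for large complex $\Delta$, and derive them below in that form.

We consider the Hamiltonian
\begin{equation}
H=\omega a^\dagger a+\frac{\Delta}{2}\sigma_3+\sigma_1\Big[g(a^\dagger+a)+\frac{\epsilon}{2}\Big],
\label{eq:H}
\end{equation}
where $\epsilon$ is a real static bias. Reference~\cite{fra} has $\epsilon=0$, and the $k$-photon resonance of the experiment corresponds to $\epsilon=k\omega$. From now on $\hbar=\omega=1$. At $\Delta=0$ the eigenstates are the dressed states $|n;\pm\rangle=e^{\pm g(a-a^\dagger)}|n\rangle|\pm\rangle$, with $\sigma_1|\pm\rangle=\pm|\pm\rangle$ and energies $n-g^2\pm\epsilon/2$. The perturbation is bounded and self-adjoint, so the eigenvalues form branches that are analytic for real $\Delta$ \cite{kato}.

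If $\epsilon$ is not an integer, we study the branch $E(\Delta)$ that starts from $|n;+\rangle$. The other branches follow from $\epsilon\to-\epsilon$. If $\epsilon=k$ is an integer, which we may take nonnegative, then $|n;+\rangle$ and $|n+k;-\rangle$ are degenerate. Their even and odd superpositions give rise to two branches $E_\pm(\Delta)$. The exact Rabi frequency is the modulus of
\begin{equation}
{\cal R}(\Delta)=E_+(\Delta)-E_-(\Delta).
\end{equation}
Up to an overall sign, its first order is the known result
\begin{equation}
\Delta\sqrt{\frac{n!}{(n+k)!}}\,(2g)^ke^{-2g^2}L_n^{(k)}(4g^2)\approx\Delta J_k(A),
\qquad A=4g\sqrt n .
\label{eq:bessel}
\end{equation}
We write $\rho$ for the radius of convergence of the Taylor series in $\Delta$ of any one of $E$, $E_\pm$ and ${\cal R}$.

Fix $\epsilon$ and $g_0>0$, and let $A\to\infty$ with $0<g\le g_0$. All constants in the estimates depend only on $\epsilon$ and $g_0$. Put
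\begin{equation}
\mu=\frac\Delta2,\qquad \lambda=\frac{\mu}{\sqrt A},\qquad \delta=\lambda^2,\qquad
\Lambda=\ln4A,\qquad \ell=\ln\Lambda,\qquad \eta=\frac{\Lambda^3}{\sqrt A},
\end{equation}
and write the energy as $n-g^2+\epsilon/2+y$. We work in the complex domain
\begin{equation}
|y|<1,\qquad \Lambda|\delta|<\ell .
\label{eq:dom}
\end{equation}

Our first task is to find an exact equation for $y$. In the Bargmann representation $a^\dagger=z$, $a=\partial=d/dz$, the two $\sigma_1$ components of an eigenstate are entire functions that satisfy
\begin{equation}
{\cal L}_\pm\psi_\pm=-\mu\psi_\mp,\qquad {\cal L}_\pm=(z\pm g)(\partial\pm g)-m_\pm ,
\label{eq:sys}
\end{equation}
with $m_+=m=n+y$ and $m_-=m+\epsilon$. On the circle $z=\sqrt n\,e^{it}$ this reads
\begin{equation}
\frac{d\psi_\pm}{dt}=\mp igz\,\psi_\pm+i\,\frac{m_\pm\psi_\pm-\mu\psi_\mp}{1\pm g/z}.
\label{eq:circle}
\end{equation}
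Here $gz=Ae^{it}/4$, $ng/z=Ae^{-it}/4$, $ng^2/z^2=g^2e^{-2it}$ and $|g/z|=4g^2/A$. Expanding the denominator and setting $\psi=\exp[i(m+\epsilon/2)t-g^2e^{-2it}/2]\,\chi$, we get
\begin{equation}
i\frac{d\chi}{dt}=\Big[\frac{\epsilon+A\cos t}{2}\,\tau_3+\mu\tau_1+O(A^{-1/2})\Big]\chi ,
\label{eq:floq}
\end{equation}
where the $\tau_j$ are Pauli matrices acting on $(\chi_+,\chi_-)$.

Let $U$ be the exact propagator of $\chi$ from $0$ to $2\pi$. The trace of the system (\ref{eq:circle}) has integral $2\pi i(2m+\epsilon)$, so $\det U=1$. An entire $\psi$ is periodic in $t$, and then $U$ has the eigenvalue $e^{-2\pi i(m+\epsilon/2)}$. Every level therefore obeys
\begin{equation}
\cos\pi\epsilon-\cos(2\pi y+\pi\epsilon)=Z(y,\Delta),\qquad
Z\equiv\cos\pi\epsilon-\tfrac12\operatorname{tr}U .
\label{eq:quant}
\end{equation}
The function $Z$ is entire, is even in $\Delta$, and vanishes at $\Delta=0$.

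To evaluate $Z$, consider first $0\le t\le\pi$ and use the variable $\xi=2\sin(t/2-\pi/4)$, which runs from $-\sqrt2$ to $\sqrt2$. Then $b=dt/d\xi=(1-\xi^2/4)^{-1/2}$ and $b\cos t=-\xi$. Set
\begin{equation}
\chi=e^{-i\beta\tau_3}\chi_1,\qquad \beta=\frac\epsilon2\Big(t-\frac\pi2\Big)-\delta\ln b,\qquad
p=be^{2i\beta},\qquad q=be^{-2i\beta}.
\end{equation}
A prime will denote $d/d\xi$. Since $b'/b=(b^2-1)/\xi$, we have $i\chi_1'=[H_1+O(A^{-1/2})]\chi_1$ with
\begin{equation}
H_1=\Big[-\frac{A\xi}{2}+\delta\,\frac{b^2-1}{\xi}\Big]\tau_3+\mu\begin{pmatrix}0&p\\ q&0\end{pmatrix}.
\end{equation}
We compare $H_1$ with the Landau--Zener Hamiltonian $H_2=-A\xi\tau_3/2+\mu\tau_1$. Using $pq=b^2$, direct multiplication gives
\begin{equation}
H_1(1+K)-(1+K)H_2=\delta\,\frac{b^2-1}{\xi}\,\tau_3K,\qquad
K=\frac{\mu}{A\xi}\begin{pmatrix}0&p-1\\ 1-q&0\end{pmatrix}.
\end{equation}
Because $p=q=1$ at $\xi=0$, the matrix $K$ is smooth, and $K$ and $K'$ are $O(A^{-1/2})$. Hence $\chi_2=(1+K)^{-1}\chi_1$ satisfies
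\begin{equation}
i\chi_2'=[H_2+O(A^{-1/2})]\chi_2 .
\label{eq:lz}
\end{equation}

Without its remainder, Eq.~(\ref{eq:lz}) is solved by parabolic cylinder functions \cite{zener}. With $v=\sqrt A\,\xi$ and $x=-e^{i\pi/4}v$, a fundamental matrix is
\begin{equation}
F(v)=e^{-\pi\delta/4}\begin{pmatrix}
D_{i\delta}(\bar x)&-\lambda e^{i\pi/4}D_{-1-i\delta}(x)\\
\lambda e^{-i\pi/4}D_{-1+i\delta}(\bar x)&D_{-i\delta}(x)\end{pmatrix}.
\end{equation}
We use the standard expansions \cite{ww}, which are uniform for bounded complex order $\alpha$. On the rays $\arg x=\pm\pi/4$ one has $D_\alpha(x)=x^\alpha e^{-x^2/4}[1+O(x^{-2})]$. On the rays $\arg x=\pm3\pi/4$ one must add $-\sqrt{2\pi}\,e^{\pm i\pi\alpha}x^{-\alpha-1}e^{x^2/4}[1+O(x^{-2})]/\Gamma(-\alpha)$. Thus, as $v\to\pm\infty$,
\begin{equation}
F(v)=e^{i\tau_3(v^2/4+\delta\ln|v|)}S_\pm+O(|v|^{|\delta|-1}),
\label{eq:F}
\end{equation}
where $S_-=1$ and
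\begin{equation}
S_+=\begin{pmatrix}e^{-\pi\delta}&-e^{i\pi/4}d_+\\ e^{-i\pi/4}d_-&e^{-\pi\delta}\end{pmatrix},
\qquad d_\pm=\frac{\sqrt{2\pi}\,\lambda\,e^{-\pi\delta/2}}{\Gamma(1\pm i\delta)} .
\end{equation}

For complex $\Delta$ the evolution is not unitary, but its growth is mild. We have $\det F=1$, and for $|v|\le\sqrt{2A}$ both $F$ and $F^{-1}$ are $O(e^{\Lambda|\delta|/2})=O(\sqrt\Lambda)$. In the interaction picture the remainder of Eq.~(\ref{eq:lz}) is therefore $O(\Lambda A^{-1/2})$, and it acts on a bounded interval of $\xi$. The propagator of $\chi_2$ is then $F(\sqrt{2A})F(-\sqrt{2A})^{-1}+O(\Lambda^2A^{-1/2})$. Inserting Eq.~(\ref{eq:F}) and $\beta(\pm\sqrt2)=\pm\pi\epsilon/4-(\delta/2)\ln2$, we find that the propagator of $\chi$ from $0$ to $\pi$ is
\begin{equation}
\begin{pmatrix}e^{-\pi\delta-i\pi\epsilon/2}&-iX_+\\ -iX_-&e^{-\pi\delta+i\pi\epsilon/2}\end{pmatrix}
+O(\Lambda^2A^{-1/2}),\qquad X_\pm=d_\pm e^{\pm i(A-\pi/4+\Lambda\delta)} .
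\end{equation}
The second half period follows from $\epsilon\to-\epsilon$ and conjugation by $\tau_1$, which together just exchange $X_+$ and $X_-$. Both matrices are $O(\Lambda)$, and $X_+X_-=1-e^{-2\pi\delta}$. The trace of their product gives, throughout the domain (\ref{eq:dom}),
\begin{equation}
Z=Z_0+O(\eta),\qquad Z_0=\tfrac12(X_+^2+X_-^2)+X_+X_-\cos\pi\epsilon .
\label{eq:Z}
\end{equation}
Note that $Z_0$ does not depend on $y$.

At a resonance $\epsilon=k$ this estimate is not enough. The left side of Eq.~(\ref{eq:quant}) is then $2(-1)^k\sin^2\pi y$, and
\begin{equation}
Z_0=2(-1)^ks_0^2,\qquad s_0=\tfrac12\big(i^{-k}X_++i^kX_-\big).
\end{equation}
An arbitrarily small error could split a double zero of $Z_0$ into two branch points of $y$. We exclude this by proving that $Z$ itself has an analytic square root. This is where the hidden symmetry enters. A convenient form of it comes from the classical device of differentiating a Heun equation.

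For $\mu\ne0$ the system (\ref{eq:sys}) is equivalent to
\begin{equation}
{\cal L}_-{\cal L}_+\phi=\mu^2\phi,\qquad \phi=\psi_+ .
\label{eq:scalar}
\end{equation}
With $\zeta=z+g$ and $\phi=e^{gz}\zeta^mf$, this becomes
\begin{align}
\zeta(\zeta-2g)\partial^2f&+\big[2g\zeta^2+(1-k-4g^2)\zeta-2g(m+1)\big]\partial f\nonumber\\
&+\big[2g(1-k)\zeta-4g^2(m+1)-\mu^2\big]f=0 .
\label{eq:heun}
\end{align}
Differentiate $k$ times. The coefficient of $\partial^{k-1}f$ is $2gk(k-1)+2gk(1-k)=0$. The remaining terms say that $\partial^kf$ solves Eq.~(\ref{eq:heun}) with $(k,m)$ replaced by $(-k,m+k)$. So the operator
\begin{equation}
B=e^{gz}\zeta^{m+k}\partial^k\zeta^{-m}e^{-gz}=\prod_{j=0}^{k-1}\big[\zeta(\partial-g)-m-j\big]
\end{equation}
maps solutions with bias $k$ to solutions with bias $-k$ and the same energy. Let $(\Pi\phi)(z)=\phi(e^{i\pi}z)$, with continuation in $|z|>g$. Conjugation by $\Pi$ turns ${\cal L}_\pm$ at bias $-k$ into ${\cal L}_\mp$ at bias $k$. Thus $\Pi B\phi$ is annihilated by ${\cal L}_+{\cal L}_--\mu^2$, and ${\cal L}_-\Pi B$ maps the solution space of Eq.~(\ref{eq:scalar}) to itself. Call its matrix $T$, in a basis fixed by initial data at $z=\sqrt n$. It is analytic in $y$ and $\mu^2$.

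The matrix $T$ is invertible for $\mu\neq0$. Indeed, ${\cal L}_-$ is injective on the kernel of ${\cal L}_+{\cal L}_--\mu^2$, while $B\phi=0$ requires $f$ to be a polynomial of degree less than $k$. On such polynomials, in the basis $(\zeta/\sqrt n)^j$, the operator in Eq.~(\ref{eq:heun}) is a tridiagonal $k\times k$ matrix. Its diagonal entries are
\begin{equation}
j(j-k-4g^2)-4g^2(m+1)-\mu^2=-A^2/4+O(A).
\end{equation}
Its other entries, $2g\sqrt n(j+1-k)$ and $-2gj(j+m)/\sqrt n$, are $O(A)$. For large $A$ it has no kernel.

Next we relate $T$ to the monodromy $M$, which is the matrix of $\Pi^2$ and is similar to $(-1)^ke^{2\pi im}U$. Let $Y$ be the Wronskian matrix of our basis. Eliminating higher derivatives with Eq.~(\ref{eq:scalar}) gives a rational matrix $G$ such that
\begin{equation}
G(z)Y(e^{i\pi}z)=Y(z)T .
\label{eq:G}
\end{equation}
At infinity Eq.~(\ref{eq:scalar}) has two formal solutions, $e^{-gz}z^m(1+\cdots)$ and $e^{gz}z^{m+k-1}(1+\cdots)$, where the dots are series in $1/z$. Their Wronskian matrix obeys Eq.~(\ref{eq:G}) with the same $G$ and a constant matrix $\hat T$. This matrix is off-diagonal, since $\Pi$ exchanges the two exponentials. Hence $\hat T^2=-\det\hat T$ is a scalar. Also $\det\hat T=\det T$, because the true and formal Wronskians are both nonzero multiples of $(z+g)^{m-1}(z-g)^{m+k}$.

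Both formal solutions acquire the factor $e^{2\pi im}$ in a full turn. Applying the formal version of Eq.~(\ref{eq:G}) twice therefore gives $G(z)G(-z)=-e^{-2\pi im}\det T$. Applying the true version twice then gives
\begin{equation}
T^2=-e^{-2\pi im}(\det T)\,M .
\end{equation}
Taking the trace, with $\operatorname{tr}T^2=(\operatorname{tr}T)^2-2\det T$, we arrive at
\begin{equation}
Z=2(-1)^ks^2,\qquad s=\frac{\operatorname{tr}T}{2\sqrt{\det T}} .
\end{equation}
The root is single valued, because $\det T$ is a function of $\mu^2$ that can vanish only at $\mu=0$. Since $Z$ vanishes there, $s$ extends analytically to the whole domain (\ref{eq:dom}), with $s(y,0)=0$.

We still have to match the signs of $s$ and $s_0$. With $w=\Lambda\delta$ and $\theta=A-k\pi/2-\pi/4$,
\begin{equation}
s_0=\sqrt{2\pi}\,\lambda\big[\cos(\theta+w)+O(|\delta|e^{|{\rm Im}\,w|})\big].
\label{eq:s0}
\end{equation}
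Choose a circle $|w|=w_1$, with $\ell-4<w_1<\ell$, at a distance of at least $1/4$ from all zeros of the cosine. On the corresponding circle in $\Delta$ we have $|\lambda|\ge\Lambda^{-1/2}$ and $|s_0|\ge{\rm const}\,\Lambda^{-1/2}$. Since $(s-s_0)(s+s_0)=O(\eta)$, exactly one factor is $O(\eta\sqrt\Lambda)$ at each point. By continuity it is the same factor along the circle and for all $y$, and we choose the sign of $s$ so that it is $s-s_0$. The maximum principle applied to $(s-s_0)/\lambda$ yields
\begin{equation}
s=s_0+O(|\lambda|\Lambda\eta),\qquad \Lambda|\delta|\le\ell-4 .
\label{eq:s}
\end{equation}
As $s^2$ is even in $\Delta$, the function $s$ is even or odd, and Eq.~(\ref{eq:s}) shows that it is odd. At resonance Eq.~(\ref{eq:quant}) thus splits exactly into
\begin{equation}
\sin\pi y=\pm s(y,\Delta),
\label{eq:split}
\end{equation}
and $\Delta\to-\Delta$ exchanges the two equations.

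We can now locate the singularities. They will occur near the points where $Z_0$ reaches a nonzero critical value of the left side of Eq.~(\ref{eq:quant}). These values form the set
\begin{equation}
{\cal C}=\{\cos\pi\epsilon-1,\ \cos\pi\epsilon+1\}\setminus\{0\}.
\end{equation}
The smallest modulus in ${\cal C}$ is $\kappa=2$ for integer $\epsilon$, and $\kappa=1-|\cos\pi\epsilon|$ otherwise. Introduce
\begin{equation}
u=2i\Lambda\delta=\frac{i\Lambda\Delta^2}{2A},\qquad \nu=\frac\ell\Lambda .
\end{equation}
For ${\rm Re}\,u\ge0$, Eq.~(\ref{eq:Z}) gives
\begin{equation}
Z_0=-\frac{\pi e^{2iA}}{2\Lambda}\,ue^u\,[1+O(\nu)]+O(\nu).
\label{eq:Zu}
\end{equation}
The other half plane follows by reflection, since $u\to-\bar u$ conjugates $Z_0$.

Let $u_*$ be a solution of smallest modulus of the equations
\begin{equation}
ue^u=Q_c,\qquad Q_c=-\frac{2c\Lambda}{\pi}e^{-2iA},\qquad c\in{\cal C},
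\label{eq:lambert}
\end{equation}
let $c_*$ be the corresponding value of $c$, and put $r=|u_*|$. If $W>0$ is defined by $We^W=2\kappa\Lambda/\pi$, then
\begin{equation}
W\le r\le\sqrt{W^2+\pi^2},\qquad W=\ell-\ln\ell+O(1).
\label{eq:r}
\end{equation}
The lower bound follows from $|u|e^{|u|}\ge|Q_c|$. For the upper bound take $|c|=\kappa$ and the principal branch of the Lambert function \cite{lambert}. That solution has $|{\rm Im}\,u|\le\pi$ and ${\rm Re}\,u=\ln|Q_c|-\ln|u|\le W$.

For a large constant $C$, consider the disk $|u|\le r-C\nu$ and the small circle $|u-u_*|=C\nu$, which touches it. Both lie in the region $\Lambda|\delta|\le\ell-4$. On both we have $|u|\le W+o(1)$, so that $|Z_0|\le\kappa+o(1)$.

In the disk, $Z_0$ stays at a distance of at least $\nu$ from the cuts $\{\gamma c:\gamma\ge1,\ c\in{\cal C}\}$. Suppose instead that $|Z_0-\gamma c|<\nu$ at some point, which we may take with ${\rm Re}\,u\ge0$. Then $ue^u=\gamma Q_c[1+O(\nu)]$, and since $|u|\le r$, the real part of $u$ is large. There the derivative of $u+\ln u$ is close to $1$, so $\tilde ue^{\tilde u}=\gamma Q_c$ has an exact solution $\tilde u=u+O(\nu)$. Now lower $\gamma$ to $1$ and follow this solution. We have
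\begin{equation}
\frac{d\ln|\tilde u|}{d\ln\gamma}={\rm Re}\,\frac1{1+\tilde u},\qquad
{\rm Re}\,\tilde u=\ln|\gamma Q_c|-\ln|\tilde u| ,
\end{equation}
so $|\tilde u|$ decreases and ${\rm Re}\,\tilde u$ remains large. We end at a solution of Eq.~(\ref{eq:lambert}) with modulus at most $|u|+O(\nu)$. For large $C$ this is less than $r$, a contradiction.

On the small circle, Eq.~(\ref{eq:Zu}) gives
\begin{equation}
Z_0/c_*-1=(u-u_*)[1+o(1)]+O(\nu),
\end{equation}
where the constant in $O(\nu)$ does not depend on $C$. We fix $C$ so large that $Z_0$ winds once around $c_*$, at a distance between $\nu$ and ${\rm const}\,\nu$.

Define the approximate level $y_0(\Delta)$, with $y_0(0)=0$, by putting $Z_0$ for $Z$ in Eq.~(\ref{eq:quant}). At resonance define it by $\sin\pi y_0=s_0$. Since the cuts are avoided, $y_0$ is analytic in $\Delta$ throughout the disk. It is expressed by the principal value of $\arccos(\cos\pi\epsilon-Z_0)$ or of $\arcsin s_0$. These arguments have modulus at most $1+o(1)$, so $|{\rm Re}\,y_0|\le1/2$ and $|{\rm Im}\,y_0|<1/3$.

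The small circle does not enclose $u=0$, and so it lifts to a closed loop in $\Delta$. Along this loop $y_0$ stays at a distance of order $\sqrt\nu$ from a critical point $y_c$, with $|y_c|\le1/2$. After one turn it has become $2y_c-y_0$. Thus $y_0$ changes by at least ${\rm const}\sqrt\nu$.

These properties carry over to the exact levels. In the disk and along the loop, the derivative at $y_0$ of the left side of the defining equation has modulus at least ${\rm const}\sqrt\nu$. On $|y-y_0|=\nu$ that side therefore differs from its value at $y_0$ by at least ${\rm const}\,\nu^{3/2}$. This is much larger than the errors in Eqs.~(\ref{eq:Z}) and (\ref{eq:s}). By Rouch\'e's theorem the exact equation has a unique, simple root in $|y-y_0|<\nu$, which depends analytically on $\Delta$. The same holds near $-y_0$ for the lower sign in Eq.~(\ref{eq:split}). The roots satisfy
\begin{equation}
y=y_0+O(\Lambda^{1/2}\eta)\quad(\epsilon\notin\mathbb Z),\qquad
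y_\pm=\pm y_0+O(|\lambda|\Lambda^{3/2}\eta)\quad(\epsilon=k).
\label{eq:y}
\end{equation}

Off resonance, uniqueness identifies $y$ with the eigenvalue branch near $\Delta=0$. At resonance each analytic branch satisfies one of the equations (\ref{eq:split}) identically, so it is $y_+$ or $y_-$. Both occur, because $\Delta\to-\Delta$ exchanges these two distinct functions and, being conjugation by $\sigma_1$, preserves the spectrum. We label the branches so that ${\cal R}=y_+-y_-$.

It follows that $E$, $E_\pm$ and ${\cal R}$ are analytic for $|u|\le r-C\nu$. By Eq.~(\ref{eq:y}), none of them returns to its initial value after a turn around the loop. Their Taylor series therefore cannot converge in a disk that contains the loop. Hence $|\Lambda\rho^2/2A-r|\le C\nu$, which is our main result.

\emph{For every fixed real bias, as $A=4g\sqrt n\to\infty$ and uniformly in $0<g\le g_0$, the series in $\Delta$ for the levels, and at resonance for the Rabi frequency, have radii of convergence}
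\begin{equation}
\rho^2=\frac{2A}{\ln4A}\left[r+O\Big(\frac{\ln\ln A}{\ln A}\Big)\right],
\label{eq:main}
\end{equation}
\emph{where $r$ is the smallest modulus of a solution of Eq.~(\ref{eq:lambert}). In particular, at fixed $g$ and with $\omega$ restored,}
\begin{equation}
\rho\sim4\sqrt{g\omega}\;n^{1/4}\left(\frac{\ln\ln n}{\ln n}\right)^{1/2}.
\label{eq:main2}
\end{equation}

Equation (\ref{eq:main2}) follows from Eq.~(\ref{eq:r}). It is approached very slowly, so Eq.~(\ref{eq:main}) is the better guide at finite $n$. The estimates are not uniform as $\epsilon$ approaches an integer. There $\kappa$ tends to zero, whereas at the integer itself the hidden symmetry removes the nearer critical value and $\kappa=2$.

The same estimates give the sum of the series. For real $\Delta$ we have $s_0=O(|\lambda|)=o(1)$, so the Rouch\'e argument applies on the whole interval $\Lambda\delta\le\ell-4$. This interval extends to about $\sqrt2\rho$. For $\Delta>0$ in it, Eq.~(\ref{eq:y}) reads
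\begin{equation}
{\cal R}=\frac2\pi\arcsin\Big[\sqrt{1-e^{-2\pi\delta}}\,\cos\big(\theta+\Lambda\delta-\arg\Gamma(1+i\delta)\big)\Big]
+O\Big(\frac{\Delta\Lambda^5}{A}\Big).
\label{eq:sum}
\end{equation}
The leading term has the Landau--Zener--St\"uckelberg form known for a classical field \cite{lzs}. Here it holds for the quantized field, with an error bound that allows $\Delta$ to grow with $n$. Nothing happens to ${\cal R}$ at $\Delta=\rho$, because the singularities lie near the diagonals of the complex $\Delta$ plane.

Combining Eq.~(\ref{eq:sum}) with $J_k(A)=\sqrt{2/\pi A}\,[\cos\theta+O(1/A)]$, we obtain on the same interval
\begin{equation}
{\cal R}=\Delta\,J_k\Big(A+\frac{\Delta^2}{4A}\ln4A\Big)
+\frac{\Delta}{\sqrt A}\,O\Big(\delta+\frac{\Lambda^5}{\sqrt A}\Big).
\label{eq:shift}
\end{equation}
The remainder is small compared with the envelope $\Delta\sqrt{2/\pi A}$. In units of this envelope, the error of the first-order law (\ref{eq:bessel}) is $\cos(\theta+\Lambda\delta)-\cos\theta+o(1)$. That law is thus asymptotically correct for all splittings up to $\Delta$ if and only if $\Delta^2\ln A/A\to0$. By contrast, the series converges until the phase shift $\Lambda\delta$ reaches about $r/2$, which grows without bound.

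The individual orders can be read off as well. In the complex disk $|w|\le1$, Eqs.~(\ref{eq:s0}) and (\ref{eq:y}) give ${\cal R}/\Delta=\sqrt{2/\pi A}\,[\cos(\theta+w)+O(1/\Lambda)]$. By Cauchy's estimate, the coefficient of $\Delta^{2j+1}$ in ${\cal R}$ is
\begin{equation}
\sqrt{\frac2{\pi A}}\left(\frac{\ln4A}{4A}\right)^j
\left[\frac{\cos(\theta+j\pi/2)}{j!}+O\Big(\frac1{\ln A}\Big)\right].
\label{eq:coef}
\end{equation}

We add two remarks. First, let $g\to0$ and $n\to\infty$ at fixed large $A$. The remainder in Eq.~(\ref{eq:floq}) disappears, and the bounded analytic functions $s$ converge along a subsequence. The estimates (\ref{eq:Z}) and (\ref{eq:s}) survive the limit. The rest of the proof is unchanged, so Eq.~(\ref{eq:main}) also gives the radius for the quasienergies of an atom in a classical cosine field.

Second, Ref.~\cite{fra} reaches resonance without a bias, by matching first-order level shifts to a nonzero multiple of $\omega$. By Eq.~(\ref{eq:coef}) those shifts are $O(\Delta/\sqrt A)$, so the matching requires $\Delta$ at least of order $\sqrt A$. For large $A$ this lies outside the disk of convergence. The bias resonances $\epsilon=k\omega$ are free of this difficulty.

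To summarize, the strong-coupling series for the multiphoton Rabi frequency converges up to the splitting (\ref{eq:main}) and diverges beyond it. For real splittings within this range, its sum is asymptotically the Bessel law with the shifted argument of Eq.~(\ref{eq:shift}).

\end{document}
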